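\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{tikz}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{A short proof of the edge bound for matchstick graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52C10. Secondary 05C10}
\keywords{matchstick graph, penny graph, plane unit-distance graph}

\begin{abstract}
We give a short proof of the theorem of Lavoll\'ee and Swanepoel that
$3n-\sqrt{12n-3}$ is an upper bound for the number of edges of an $n$-vertex
matchstick graph, and hence also of their earlier bound $3n-c\sqrt{n-1/4}$
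with $c=\frac12(\sqrt{12}+\sqrt{2\pi\sqrt3})$.
The proof is a single induction in which edges on the unbounded face may be
shorter than $1$.
It uses the Euler formula and the angle sum of a polygon, and needs no
estimate of area.
\end{abstract}

\maketitle

\section{Introduction}
A matchstick graph is a finite graph drawn in the plane without crossings,
using segments of length $1$ as edges.
If moreover no two vertices are closer than $1$, as in a penny graph, then
Harborth \cite{harborth} showed that $n$ vertices carry at most
$3n-\sqrt{12n-3}$ edges.
Pieces of the triangular lattice attain the integer part of this bound for
every $n$.
His proof deletes the outer cycle and applies induction, and it depends on
the fact that two edges at a vertex make an angle of at least $60^\circ$.
General matchstick graphs can have arbitrarily small angles, but Harborth
\cite{lighter} conjectured that they obey the same bound.

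Lavoll\'ee and Swanepoel first proved the upper bound $3n-c\sqrt{n-1/4}$,
with $c\approx 3.38$ as given below \cite[Theorem~1]{LS1}.
They carried out Harborth's induction with an error of one edge for each
non-triangular face, and controlled this error with the isoperimetric
inequality.
Later they proved the conjecture itself \cite{LS2}, by an argument in twelve
claims that uses Harborth's theorem, two isoperimetric inequalities, a
decomposition into lattice pieces, and a series of numerical estimates.
We obtain both results from one elementary argument.

\begin{theorem}[Lavoll\'ee and Swanepoel \cite{LS1,LS2}]\label{main}
Every matchstick graph with $n\geq1$ vertices and $e$ edges satisfies
\[ e\leq 3n-\sqrt{12n-3}. \]
In particular, $e\leq 3n-c\sqrt{n-1/4}$ for
$c=\frac12\bigl(\sqrt{12}+\sqrt{2\pi\sqrt3}\bigr)$.
\end{theorem}

The idea is that Harborth's induction works without any error in a slightly
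larger class of graphs.
An angle below $60^\circ$ at the outer cycle may cause one edge too many to
be deleted, but it also forces two vertices to be less than $1$ apart.
We make up for the loss by joining two such vertices.
The new edge is too short to be a matchstick, but it lies on the unbounded
face of the remaining graph, where it does no harm.

Accordingly, we define a \emph{relaxed matchstick graph} to be a plane graph
whose edges are segments of length at most $1$, such that every edge shorter
than $1$ lies on the boundary of the unbounded face.

\begin{theorem}\label{relaxed}
Every relaxed matchstick graph with $e$ edges and $f$ bounded faces satisfies
\[ 2e-3f\geq\sqrt{6f}. \]
\end{theorem}

The Euler formula turns this into the following statement, from which
Theorem~\ref{main} is immediate.
For triangular faces it appears in \cite{LS1}.

\begin{corollary}\label{faces}
A matchstick graph with $n\geq1$ vertices has at most $2n+1-\sqrt{12n-3}$
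bounded faces.
\end{corollary}

Apart from Harborth's method of deleting the outer cycle and summing its
angles, we borrow the observation in Lemma~\ref{twoangles} from \cite{LS1},
where it is made for unit sides.
The identity \eqref{count} and the reduction to $2$-connected graphs of
minimum degree at least $3$ have counterparts in \cite{LS1,LS2}.
Our count over the deleted faces resembles the one used by Angel, Benjamini
and Horesh \cite{ABH} for triangulations with interior degrees at least $6$.
What appears to be new is the use of short edges.

Section~\ref{section:tools} fixes the notation and gives two lemmas on
polygons, and Section~\ref{section:proofs} contains the proofs of the three
statements above.

\section{Plane graphs and polygons}\label{section:tools}
Let $G$ be a plane graph with $n$ vertices, $e$ edges and $f$ bounded faces.
We write
\[ h=2e-3f. \]
The Euler formula says that $n-e+f$ is the number of components of $G$.
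Thus $f$ is the cycle rank of $G$, and each of $e$, $f$ and $h$ is the sum of
its values on the blocks of $G$.
If $G$ is $2$-connected, then the boundary of every face $F$ is a cycle,
whose number of edges we denote by $|F|$.
Each edge then lies on two faces, so if the outer cycle has $b$ edges,
\begin{equation}\label{count}
h=b+\sum_{F\text{ bounded}}(|F|-3)\geq b.
\end{equation}

All polygons are simple, and their angles are interior angles.
A \emph{diagonal} is a segment between two vertices that lies, apart from its
endpoints, in the interior of the polygon.

\begin{lemma}\label{twoangles}
Let $pq$ be a side of a polygon with $|pq|\leq1$, and suppose that both
neighbouring sides have length $1$.
Then the angle at $p$ or the angle at $q$ is at least $60^\circ$.
\end{lemma}
\begin{proof}
Otherwise the rays from $p$ and $q$ along the neighbouring sides meet in a
point $z$, and the angle at $z$ is strictly the largest angle of the triangle
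$pqz$.
Then $|pz|,|qz|<|pq|\leq1$, so these two sides cross at $z$.
\end{proof}

For the second lemma we recall a standard fact (see for instance \cite{LP}):
any two vertices of a polygon are joined by a shortest path within the closed
region that it bounds, and this path is made up of sides and diagonals.

\begin{lemma}\label{diagonal}
Suppose that a polygon has an angle smaller than $60^\circ$ at $p$, that the
two sides at $p$ have length at most $1$, and that all other sides have
length $1$.
Then it has a diagonal shorter than $1$ that does not end at $p$.
\end{lemma}
\begin{proof}
Let $t$ and $u$ be the neighbours of $p$.
The angle at $p$ is not a largest angle of the triangle $tpu$, so $|tu|<1$.
A shortest path from $t$ to $u$ in the polygon avoids $p$, since otherwise it
could be shortened by cutting the corner.
In particular, its length is less than $|tp|+|pu|\leq2$.
Either it is the single segment $tu$, or it consists of at least two sides or
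diagonals.
In both cases one of its segments is shorter than $1$.
As all sides avoiding $p$ have length $1$, this segment is a diagonal.
\end{proof}

\section{Proofs}\label{section:proofs}

\begin{proof}[Proof of Theorem~\ref{relaxed}]
Suppose that there are relaxed matchstick graphs with $h<\sqrt{6f}$.
Among those with the fewest vertices, choose one, $G$, with as many vertices
as possible on the unbounded face.
Clearly $f\geq1$.
Subgraphs of $G$ are again relaxed matchstick graphs, and the square root is
subadditive, so some block of $G$ is also a counterexample.
Hence $G$ is $2$-connected.
Let $C$ be its outer cycle and $b$ the number of edges of $C$.
All edges not belonging to $C$ have length $1$.

By \eqref{count} we have $h\geq3$, and so $f\geq2$.
Deleting a vertex of degree $2$ would lower both $f$ and $h$ by $1$, giving
$h-1\geq\sqrt{6f-6}>2$.
Then $h\geq4$ and $h^2=(h-1)^2+2h-1>6f$, a contradiction.
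Therefore all degrees are at least $3$.

Call a bounded face $F$ \emph{exposed} if it has a vertex on $C$.
All sums below run over the exposed faces.
Let $b_F$ be the number of sides of $F$ that belong to $C$, and $s_F$ the
number of its other sides with at least one endpoint on $C$.
Define the real number $x_F$ by writing the sum of the angles of $F$ at its
vertices on $C$ as $60^\circ(b_F+x_F)$.
The angles of $C$ add up to $60^\circ(3b-6)$, and $\sum b_F=b$, so
\begin{equation}\label{anglesum}
\sum x_F=2b-6.
\end{equation}
Since no vertex has degree $2$, the sides of $F$ that belong to $C$ are
pairwise disjoint.
It follows that $s_F\geq2$ and, by Lemma~\ref{twoangles} applied to each of
these sides, that $x_F\geq0$.
We call $F$ \emph{narrow} if $x_F<1$.

\begin{claim}
A narrow face $F$ is not a triangle.
If in addition $s_F=2$, then $F$ has exactly one vertex on $C$, and has a
diagonal shorter than $1$ that avoids this vertex.
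\end{claim}

Indeed, $F$ has at least $\max\{1,2b_F\}\geq b_F+1$ vertices on $C$, so its
angles at these vertices average less than $60^\circ$.
The average of all angles of a polygon is at least $60^\circ$.
Thus $F$ has an angle smaller than $60^\circ$ at a vertex $p$ on $C$, and an
angle larger than $60^\circ$ at a vertex not on $C$.
The latter angle lies between two unit sides, so if $F$ were a triangle, its
third side would be longer than $1$.
This proves the first assertion.

Now let $s_F=2$.
As $F$ has vertices both on and off $C$, its boundary leaves $C$ along one of
the two sides counted by $s_F$ and returns along the other.
So it meets $C$ either in $p$ alone or in a single edge $pq$
(Figure~\ref{fig:narrow}).
In both cases Lemma~\ref{diagonal} gives a diagonal shorter than $1$ that
avoids $p$.
In the second case, insert this diagonal into $G$ and delete the edge $pq$.
This leaves $n$, $e$ and $f$ unchanged, and merges one of the two parts of
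$F$ with the unbounded face.
The diagonal and at least one additional vertex now lie on the unbounded
face, contrary to the choice of $G$.
This proves the Claim.

\begin{figure}
\centering
\begin{tikzpicture}[scale=1.5,line cap=round,line join=round]
\begin{scope}
\draw[fill=black!10] (0,0)--(0.342,0.940)--(0,1.879)--(-0.342,0.940)--cycle;
\draw[line width=1.5pt] (-0.966,0.259)--(0,0)--(0.966,0.259);
\draw[dashed] (-0.342,0.940)--(0.342,0.940);
\foreach \x/\y in {0/0,0.342/0.940,0/1.879,-0.342/0.940}
  \fill (\x,\y) circle (1.2pt);
\node[below] at (0,-0.03) {$p$};
\node[below] at (0.85,0.2) {$C$};
\end{scope}
\begin{scope}[xshift=2.8cm]
\draw[fill=black!10] (0,0)--(1,0)--(1.766,0.643)--(0.766,0.643)--cycle;
\draw[line width=1.5pt] (-0.866,0.5)--(0,0)--(2,0);
\draw[dashed] (1,0)--(0.766,0.643);
\foreach \x/\y in {0/0,1/0,1.766/0.643,0.766/0.643}
  \fill (\x,\y) circle (1.2pt);
\node[below] at (0,-0.03) {$p$};
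\node[below] at (1,-0.03) {$q$};
\node[below] at (1.85,-0.03) {$C$};
\end{scope}
\end{tikzpicture}
\caption{The two cases in the Claim, with the short diagonal dashed}
\label{fig:narrow}
\end{figure}

Put $d_F=1$ if $F$ is narrow and $s_F=2$, and $d_F=0$ otherwise.
Then every exposed face satisfies
\begin{equation}\label{local}
x_F+s_F+d_F\geq3\qquad\text{and}\qquad x_F+|F|-3\geq1.
\end{equation}
Both inequalities are clear when $x_F\geq1$, while a narrow face has
$x_F\geq0$, $s_F+d_F\geq3$ and $|F|\geq4$.

In each face with $d_F=1$ insert one diagonal as in the Claim, and then
delete all vertices of $C$.
Call the resulting graph $G'$, and denote its parameters by $e'$, $f'$
and $h'$.
Each exposed face merges with the unbounded face, except that when $d_F=1$,
the part of $F$ that the diagonal cuts off from $C$ remains a bounded face.
In particular the new edges lie on the unbounded face, so $G'$ is a relaxed
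matchstick graph, and $h'\geq\sqrt{6f'}$ by the minimality of $G$.
An edge of $C$ lies on one exposed face, and every other deleted edge lies on
two.
Hence
\[ f-f'=\sum(1-d_F)\qquad\text{and}\qquad 2(e-e')=2b+\sum(s_F-2d_F). \]
Using \eqref{local}, \eqref{anglesum} and \eqref{count}, we find
\begin{align*}
h-h'&=2b+\sum(s_F+d_F-3)\geq 2b-\sum x_F=6,\\
f-f'&\leq\sum(x_F+|F|-3)\leq(2b-6)+(h-b)\leq2h-6.
\end{align*}
The first line gives $\sqrt{6f'}\leq h-6$, and then the second gives
\[ 6f\leq(h-6)^2+6(2h-6)=h^2. \]
Since $h>0$, this contradicts $h<\sqrt{6f}$.
\end{proof}

\begin{remark}
A penny graph has no angle below $60^\circ$, and therefore no narrow face.
In that case the Claim and both lemmas can be left out, and what remains is a
version of Harborth's proof \cite{harborth}.
\end{remark}

\begin{remark}
The cycle $C$ may have chords, a face may meet $C$ in several pieces, and
$G'$ may be disconnected.
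The first two situations are separate cases in \cite{LS1}.
Here they only make some $s_F$ larger, which helps in \eqref{local}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{faces}]
The Euler formula gives $e\leq n-1+f$, so by Theorem~\ref{relaxed} we have
$f+\sqrt{6f}\leq2n-2$, that is, $(\sqrt{6f}+3)^2\leq12n-3$.
Therefore
\[ f\leq\tfrac16\bigl(\sqrt{12n-3}-3\bigr)^2=2n+1-\sqrt{12n-3}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Corollary~\ref{faces} gives $e\leq n-1+f\leq3n-\sqrt{12n-3}$.
For the second bound, note that $\sqrt{12n-3}=\sqrt{12}\sqrt{n-1/4}$, and
that $c<\sqrt{12}$ because $\pi<2\sqrt3$.
\end{proof}

\begin{thebibliography}{6}

\bibitem{ABH}
Angel, O., I.~Benjamini, and N.~Horesh (2016).
\newblock \emph{An isoperimetric inequality for planar triangulations}.
\newblock arXiv:1604.05863.

\bibitem{harborth}
Harborth, H. (1974).
\newblock \emph{Problem 664A}.
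\newblock Elemente der Mathematik \textbf{29}, 14--15.

\bibitem{lighter}
Harborth, H. (1986).
\newblock \emph{Match sticks in the plane}.
\newblock In: The Lighter Side of Mathematics, edited by R.~K. Guy and
R.~E. Woodrow, 281--288. Mathematical Association of America,
Washington, D.C.

\bibitem{LS1}
Lavoll\'ee, J. and K.~J. Swanepoel (2022).
\newblock \emph{Bounding the number of edges of matchstick graphs}.
\newblock SIAM J.\ Discrete Math.\ \textbf{36}, 777--785.
Theorem numbering as in arXiv:2108.07522.

\bibitem{LS2}
Lavoll\'ee, J. and K.~J. Swanepoel (2024).
\newblock \emph{A tight bound for the number of edges of matchstick graphs}.
\newblock Discrete Comput.\ Geom.\ \textbf{72}, 1530--1544.

\bibitem{LP}
Lee, D.~T. and F.~P. Preparata (1984).
\newblock \emph{Euclidean shortest paths in the presence of rectilinear
barriers}.
\newblock Networks \textbf{14}, 393--410.

\end{thebibliography}
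\end{document}
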